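\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{bm,dsfont}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[framemethod=tikz]{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vre}{\vr_\ep}
\newcommand{\se}{\sigma_\ep}
\newcommand{\vu}{\bm{u}}
\newcommand{\vue}{\vu_\ep}
\newcommand{\vv}{\bm{v}}
\newcommand{\vve}{\vv_\ep}
\newcommand{\vw}{\bm{w}}
\newcommand{\vwe}{\vw_\ep}
\newcommand{\vh}{\bm{h}}
\newcommand{\vk}{\bm{k}}
\newcommand{\bfphi}{\bm{\varphi}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Div}{{\rm div}_x\,}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
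\newcommand{\Res}{\mathcal{R}_\ep}

\mdfdefinestyle{MyFrame}{linecolor=black,outerlinewidth=1pt,roundcorner=5pt,
innertopmargin=\baselineskip,innerbottommargin=\baselineskip,
innerrightmargin=10pt,innerleftmargin=10pt}

\title{On the low Mach number limit for a planar viscous fluid\\ with a small rigid body: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feireisl, Roy, and Zarnescu proved that a small rigid body moving in a compressible viscous fluid in a bounded planar domain leaves no trace in the low Mach number limit. We give a short proof of their theorem, under weaker hypotheses. The compressible flow is compared directly with the incompressible one by a single energy estimate. No generalized solutions of the limit system are needed, and collisions with the boundary require no additional construction.
\end{abstract}

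\section{Introduction}

A body of vanishing diameter should not be felt by the viscous fluid around it. For planar incompressible flows, this was established by Iftimie, Lopes Filho, and Nussenzveig Lopes \cite{ILN} for a fixed obstacle, by Lacave and Takahashi \cite{LT} for a moving disc and small data, and by He and Iftimie \cite{HI} for a heavy body of any shape. Families of many bodies are treated by Feireisl, Roy, and Zarnescu \cite{FRZ3} and by Bravin et al.\ \cite{BFRZ}.

For compressible fluids, the three--dimensional problem was studied by Bravin and Ne\v{c}asov\'a \cite{BN1} and in \cite{FRZ2}, and a fixed planar obstacle by Bravin \cite{B}. A moving body in a planar compressible fluid was handled by Feireisl, Roy, and Zarnescu \cite{FRZ}, in the regime where the Mach number vanishes together with the diameter. Our aim is to prove their theorem by elementary means. We know of no earlier proof other than the original one.

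\subsection{Problem formulation}

Let $\Omega \subset R^2$ be a bounded domain. At the time $t \in [0,T]$, the body lies somewhere in the closed disc $B_{\ep,t}$, which may meet $\partial\Omega$. We write
\[
B_{\ep,t} = \big\{ x \in R^2 \ \big|\ |x - \vh_\ep(t)| \leq \ep \big\}, \qquad
\Omega_{\ep,t} = \Omega \setminus B_{\ep,t}.
\]
In $\Omega_{\ep,t}$, the density $\vr$ and the velocity $\vu$ obey the following equations, with $\vu = 0$ on $\partial \Omega$ and with the Mach number $\ep^m$.

\begin{mdframed}[style=MyFrame]
\textsc{Compressible Navier--Stokes system.}
\begin{align*}
\partial_t \vr + \Div(\vr \vu) &= 0, \\
\partial_t(\vr \vu) + \Div(\vr \vu \otimes \vu) + \ep^{-2m} \Grad p(\vr) &= \Div \mathbb{S}(\Grad \vu), \\
\mathbb{S}(\Grad \vu) &= \mu \big( \Grad \vu + \Grad^t \vu - \Div \vu\, \mathbb{I} \big) + \lambda\, \Div \vu\, \mathbb{I},
\end{align*}
where $p(\vr) = a \vr^\gamma$, $a > 0$, $\gamma > 1$, $\mu > 0$, $\lambda \geq 0$.
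\end{mdframed}

We fix a reference density $\Ov\vr > 0$ and set
\[
P(\vr) = \frac{a}{\gamma - 1}\vr^\gamma, \qquad
H(\vr) = P(\vr) - P'(\Ov\vr)(\vr - \Ov\vr) - P(\Ov\vr) \geq 0 .
\]

\subsection{Main result}

The solutions $(\vre, \vue)$ are extended by $(\Ov\vr, 0)$ outside $\Omega$. We use the four hypotheses of \cite{FRZ}, where their relation to the fluid--structure interaction problem is explained.

\begin{itemize}
\item[{\bf (H1)}] $\vh_\ep \in W^{1,\infty}(0,T;R^2)$.

\item[{\bf (H2)}] $\vre \geq 0$, and
\begin{equation}\label{ren}
\int_0^T\!\! \int_{R^2} \Big[ b(\vre) \big( \partial_t \phi + \vue \cdot \Grad \phi \big) + \big( b(\vre) - b'(\vre)\vre \big) \phi\, \Div \vue \Big] \dx \dt
= - \int_{R^2} b(\vr_{\ep,0}) \phi(0,\cdot) \dx
\end{equation}
for all $\phi \in C^1_c([0,T) \times R^2)$, both for $b(\vr) = \vr$ and for all $b \in C^1[0,\infty)$ with $b' \in C_c[0,\infty)$.

\item[{\bf (H3)}] $\vue \in L^2(0,T;W^{1,2}_0(\Omega;R^2))$, and
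\begin{multline}\label{mom}
\int_0^T\!\! \intO{ \Big[ \vre \vue \cdot \partial_t \bfphi + \vre \vue \otimes \vue : \Grad \bfphi + \ep^{-2m} p(\vre) \Div \bfphi - \mathbb{S}(\Grad \vue) : \Grad \bfphi \Big] } \dt \\
= - \intO{ \vr_{\ep,0} \vu_{\ep,0} \cdot \bfphi(0,\cdot) }
\end{multline}
for all $C^1$ fields $\bfphi$ compactly supported in $\{ (t,x) \mid 0 \leq t < T,\ x \in \Omega_{\ep,t} \}$.

\item[{\bf (H4)}] For a.a.\ $\tau \in (0,T)$,
\begin{multline}\label{ene}
\frac12 \intO{ \vre |\vue|^2 (\tau,\cdot) } + \ep^{-2m} \int_{\Omega_{\ep,\tau}} H(\vre)(\tau,\cdot) \dx + \int_0^\tau\!\! \intO{ \mathbb{S}(\Grad \vue) : \Grad \vue } \dt \\
\leq \frac12 \intO{ \vr_{\ep,0} |\vu_{\ep,0}|^2 } + \ep^{-2m} \int_{\Omega_{\mathcal{F},\ep,0}} H(\vr_{\ep,0}) \dx ,
\end{multline}
where $\Omega_{\mathcal{F},\ep,0} \supset \Omega_{\ep,0}$ is the region initially filled by the fluid.
\end{itemize}

As usual, $\vre(\tau,\cdot)$ denotes the representative that is continuous in $\tau$ in the sense of distributions. It exists by the equation of continuity.

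\begin{mdframed}[style=MyFrame]
\begin{Theorem}\label{T1}
Let $\Omega \subset R^2$ be a bounded domain of class $C^2$, and let {\rm (H1)--(H4)} hold with
\begin{equation}\label{kap}
\kappa := \min \Big\{ m ; \frac{2m}{\gamma} \Big\} \geq 2 .
\end{equation}
Let $\vu_0 \in W^{1,2}_0(\Omega;R^2)$, $\Div \vu_0 = 0$, $\vr_{\ep,0} \geq 0$, and assume that, as $\ep \to 0$,
\begin{gather}
\ep^{-2m} \int_{\Omega_{\mathcal{F},\ep,0}} H(\vr_{\ep,0}) \dx \to 0, \label{d1} \\
\vu_{\ep,0} \to \vu_0 \ \mbox{weakly in}\ L^2(\Omega;R^2), \qquad
\intO{ \vr_{\ep,0} |\vu_{\ep,0}|^2 } \to \intO{ \Ov\vr |\vu_0|^2 }, \label{d2} \\
\ep \| \vh_\ep' \|_{L^2(0,T)} \to 0. \label{d3}
\end{gather}
Then
\begin{gather}
\sup_{\tau \in [0,T]} \| \vre(\tau,\cdot) - \Ov\vr \|_{L^\gamma(\Omega_{\ep,\tau})} \to 0, \label{c1} \\
\vue \to \vu \ \mbox{in}\ L^2(0,T;W^{1,2}_0(\Omega;R^2)), \label{c2}
\end{gather}
where $\vu$ is the unique strong solution of
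\begin{equation}\label{NS}
\Ov\vr \big( \partial_t \vu + \vu \cdot \Grad \vu \big) + \Grad \Pi = \mu \Delta_x \vu, \quad
\Div \vu = 0, \quad \vu|_{\partial\Omega} = 0, \quad \vu(0,\cdot) = \vu_0 .
\end{equation}
\end{Theorem}
\end{mdframed}

Theorem \ref{T1} contains \cite[Theorem 1.1]{FRZ}, which assumes in addition that $\Omega$ is of class $C^3$, $\kappa > 3$, $\vu_0 \in W^{2,\infty}$, and $\ep \vh'_\ep \to 0$ uniformly. For such data the strong solution is, by uniqueness, the classical one appearing there. In the Appendix we relax \eqref{kap} further to $m > 1$.

Besides the inequalities of Sobolev, Ladyzhenskaya, and Gronwall, we use two textbook facts, see Temam \cite[Chapter I, \S 1, and Chapter III, \S 3]{T}. Let $V = \{ \vv \in W^{1,2}_0(\Omega;R^2) \mid \Div \vv = 0 \}$. First, the solenoidal fields in $C^\infty_c(\Omega;R^2)$ are dense in $V$. Second, for $\vu_0 \in V$, problem \eqref{NS} has a unique solution with
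\begin{equation}\label{reg}
\vu \in C([0,T];V) \cap L^2(0,T;W^{2,2}), \qquad
\partial_t \vu,\ \Pi,\ \Grad \Pi \in L^2((0,T) \times \Omega),
\end{equation}
the pressure having zero mean. This solution satisfies the energy equality.

The proof in \cite{FRZ} extracts a weak limit, describes the convective term by a Young measure, identifies the limit as a dissipative solution, and invokes the weak--strong uniqueness theorem of Abbatiello and Feireisl \cite{AF}. Contacts with $\partial\Omega$ are handled by a second cut--off, in time, whose derivative has to be estimated. Two observations remove all these steps.

\begin{itemize}
\item The residual of $\vue$ in the \emph{incompressible} momentum equation is a linear functional of the test function. It is bounded, uniformly in $\ep$, in a norm that is finite for $\vu$. It is therefore enough to show that it vanishes asymptotically on smooth fields with compact support. We may then test with $\vu$ itself, and no limit of the convective term is ever taken.

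\item The stream function of a compactly supported field is locally constant near $\partial \Omega$. The usual correction around the body is thus identically zero whenever the body is close to the boundary.
\end{itemize}

The correction itself, a logarithmic cut--off of the stream function normalized at the centre of the disc, is due to He and Iftimie \cite{HI}. We write it by one formula and prove all the bounds we need. The restriction operators of \cite{FRZ2,FRZ3} are local in a similar way. The use of the renormalized equation in Section \ref{S2} follows \cite{FRZ}. The final estimate is the classical weak--strong stability computation, see Serrin \cite{S}. Relative energy arguments of this type have been applied to small bodies in incompressible fluids in \cite{BN2,BFRZ}, and to the low Mach number limit around a body of fixed size by Eiter, Ne\v{c}asov\'a, and Oschmann \cite{ENO}.

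Section \ref{S2} collects the consequences of the energy inequality. Section \ref{S3} deals with the momentum equation, and Section \ref{S4} concludes the proof.

\section{Uniform bounds, the equation of continuity, initial data}\label{S2}

Dividing the equations by $\Ov\vr$ and renaming $a, \mu, \lambda$, we may assume $\Ov\vr = 1$. The parameter $\ep$ runs through an arbitrary sequence tending to zero and is taken as small as needed. We write $\|\cdot\|_q$ for the norm in $L^q(\Omega)$, and $A \lesssim B$ if $A \leq CB$ with $C$ independent of $\ep$ and of time. The symbol $o(1)$ denotes a function of $\tau$ that tends to zero in $L^\infty(0,T)$.

Since $W^{1,2}_0(\Omega) \hookrightarrow L^q(\Omega)$ for every finite $q$, H\"older's inequality gives
\begin{equation}\label{hol}
\intO{ |f| |\vv| } \lesssim \|f\|_\gamma \|\Grad \vv\|_2, \qquad
\intO{ |f| |\vv|^2 } \lesssim \|f\|_\gamma \|\Grad \vv\|_2^2
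\end{equation}
for $\vv \in W^{1,2}_0$. Integration by parts shows that, for $\vv, \vw \in W^{1,2}_0$,
\begin{equation}\label{str}
\intO{ \mathbb{S}(\Grad \vv) : \Grad \vw } = \intO{ \big[ \mu \Grad \vv : \Grad \vw + \lambda\, \Div \vv\, \Div \vw \big] }.
\end{equation}

The density inside the disc is not controlled, so we discard it and put
\[
\se = \vre \mathds{1}_{\Omega_{\ep,t}}, \qquad \sigma_{\ep,0} = \vr_{\ep,0} \mathds{1}_{\Omega_{\ep,0}} .
\]
By \eqref{ene}, \eqref{d1}, \eqref{d2}, and \eqref{str},
\begin{equation}\label{E}
\frac12 \intO{ \se |\vue|^2 (\tau,\cdot) } + \mu \int_0^\tau \|\Grad \vue\|_2^2 \dt + \ep^{-2m} \int_{\Omega_{\ep,\tau}} H(\vre)(\tau,\cdot) \dx \leq \frac12 \|\vu_0\|_2^2 + o(1).
\end{equation}
In particular, $\vue$ is bounded in $L^2(0,T;W^{1,2}_0)$.

The function $H$ vanishes only at $1$, has $H''(1) > 0$, and grows like $\vr^\gamma$. Hence
\begin{equation}\label{H}
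|\vr - 1|^2 \lesssim H(\vr) \ \mbox{for}\ 0 \leq \vr \leq 2, \qquad
|\vr - 1|^\gamma \lesssim H(\vr) \ \mbox{for}\ \vr \geq 2 .
\end{equation}
In the first inequality the exponent may be raised to $\max\{2;\gamma\} = 2m/\kappa$. Thus \eqref{E} yields
\begin{equation}\label{rho}
\| \vre(\tau,\cdot) - 1 \|_{L^\gamma(\Omega_{\ep,\tau})} \lesssim \ep^\kappa
\end{equation}
for a.a.\ $\tau$. Any $\phi \in C^\infty_c(\Omega_{\ep,\tau})$ is also supported in $\Omega_{\ep,t}$ for $t$ near $\tau$, so \eqref{rho} extends to all $\tau \in [0,T]$ by duality and continuity in time. This proves \eqref{c1}. The same bound holds for $\vr_{\ep,0}$ by \eqref{d1}. As $|B_{\ep,t}| \to 0$, we get
\begin{equation}\label{sig}
\| \se(\tau,\cdot) - 1 \|_\gamma = o(1), \qquad \| \sigma_{\ep,0} - 1 \|_\gamma \to 0 .
\end{equation}

Next, take $b \in C^1_c(0,\infty)$ with $b(1) = 0$, $b'(1) = -1$ in \eqref{ren}. Since $\vre \to 1$ in measure, the bounded functions $b(\vre)$ and $b(\vre) - b'(\vre)\vre$ converge in $L^2((0,T) \times \Omega)$ to $0$ and $1$, respectively. Consequently $\int_0^T \intO{ \phi\, \Div \vue } \dt \to 0$ for $\phi \in C^1_c((0,T) \times \Omega)$, and so $\Div \vue \to 0$ weakly in $L^2((0,T) \times \Omega)$. Weak convergence is uniform on compact sets such as $\{ \mathds{1}_{(0,\tau)} Q \mid 0 \leq \tau \leq T \}$. Therefore
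\begin{equation}\label{div}
\int_0^\tau\!\! \intO{ Q\, \Div \vue } \dt = o(1) \quad \mbox{for any}\ Q \in L^2((0,T) \times \Omega).
\end{equation}

Finally, write $\sigma_{\ep,0} - 1 = (\sqrt{\sigma_{\ep,0}} + 1)(\sqrt{\sigma_{\ep,0}} - 1)$ and use $|\sqrt{s} - 1|^2 \leq |s - 1|$ to obtain
\[
\Big| \intO{ (\sigma_{\ep,0} - 1) \vu_{\ep,0} \cdot \vu_0 } \Big|
\leq \big\| (\sqrt{\sigma_{\ep,0}} + 1) \vu_{\ep,0} \big\|_2 \Big( \intO{ |\sigma_{\ep,0} - 1| |\vu_0|^2 } \Big)^{1/2}.
\]
The first factor is bounded by \eqref{d2}, and the second tends to zero by \eqref{hol}, \eqref{sig}. The weak convergence in \eqref{d2} now gives
\begin{equation}\label{ini}
\intO{ \sigma_{\ep,0} \vu_{\ep,0} \cdot \vu_0 } \to \|\vu_0\|_2^2 .
\end{equation}

\section{The momentum equation}\label{S3}

\subsection{The residual}

Let $X$ be the space of all $\bfphi \in C([0,T];V)$ with $\partial_t \bfphi \in L^2((0,T) \times \Omega)$, equipped with the norm
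\[
\|\bfphi\|_X = \sup_{t \in [0,T]} \|\Grad \bfphi(t,\cdot)\|_2 + \|\partial_t \bfphi\|_{L^2(0,T;W^{-1,2})} .
\]
For $\bfphi \in X$ we define
\begin{multline*}
\Res[\bfphi](\tau) = \intO{ \se \vue \cdot \bfphi (\tau,\cdot) } - \intO{ \sigma_{\ep,0} \vu_{\ep,0} \cdot \bfphi(0,\cdot) } \\
- \int_0^\tau\!\! \intO{ \Big[ \vue \cdot \partial_t \bfphi + \vue \otimes \vue : \Grad \bfphi - \mu \Grad \vue : \Grad \bfphi \Big] } \dt .
\end{multline*}
Note that the last integral contains no density. We claim that
\begin{equation}\label{Rb}
\| \Res[\bfphi] \|_{L^\infty(0,T)} \leq C \|\bfphi\|_X, \quad \mbox{with $C$ independent of $\ep$ and $\bfphi$.}
\end{equation}
Indeed, by \eqref{hol}, \eqref{E}, and \eqref{sig}, the first term is at most
$\|\sqrt{\se}\, \vue\|_2 \|\sqrt{\se}\, \bfphi\|_2 \lesssim \|\Grad \bfphi\|_2$, and the second is estimated likewise. For the last one, use $\|\vue \otimes \vue\|_2 \lesssim \|\Grad \vue\|_2^2$ and the bound on $\vue$ in $L^2(0,T;W^{1,2}_0)$.

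\subsection{Test functions vanishing near the body}

Let $X_0 \subset X$ consist of the smooth solenoidal fields that vanish outside $[0,T] \times K$ for some compact $K \subset \Omega$. By \eqref{d3},
\[
\delta_\ep := \ep \big( 1 + \|\vh'_\ep\|_{L^2(0,T)} \big) \to 0 .
\]

\begin{Lemma}\label{L1}
For any $\bfphi \in X_0$ and small $\ep$ there is $\vwe \in X_0$ that vanishes within the distance $\ep$ of $B_{\ep,t}$ at each time $t$, and satisfies
\begin{equation}\label{w}
\|\vwe - \bfphi\|_X \to 0, \qquad
\|\Grad \vwe\|_{L^\infty((0,T) \times \Omega)} + \|\partial_t \vwe\|_{L^2(0,T;L^\infty)} \lesssim \delta_\ep\, \ep^{-2}.
\end{equation}
The implicit constant depends on $\bfphi$.
\end{Lemma}

\begin{proof}
Extending $\vh_\ep$ by constants and mollifying, we find a smooth curve $\vk$ with $|\vk - \vh_\ep| \leq \ep$ and $\|\vk'\|_{L^2(0,T)} \leq \|\vh'_\ep\|_{L^2(0,T)}$. Put
\[
y = x - \vk(t), \qquad \alpha = \delta_\ep^{-1/4}, \qquad r = \alpha^2 \ep .
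\]
Then $\alpha \to \infty$ and $r (1 + \|\vk'\|_{L^2(0,T)}) \leq \delta_\ep^{1/2} \to 0$. We may assume $\alpha \geq 3$ and $r \leq 1$.

Extend $\bfphi$ by zero. The function $\psi(t,x) = \int_{-\infty}^{x_1} \varphi_2(t,s,x_2)\,{\rm d}s$ satisfies $\Grad^\perp \psi = \bfphi$, where $\Grad^\perp = (-\partial_{x_2}, \partial_{x_1})$. Fix a smooth $g$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and define
\[
\Psi = \psi(t,x) - \psi(t,\vk(t)), \qquad
\chi = g \Big( \frac{\log(|y|/\ep)}{\log \alpha} \Big), \qquad
\vwe = \bfphi - \Grad^\perp (\chi \Psi).
\]
The function $\chi$ equals $1$ for $|y| \leq \alpha\ep$ and $0$ for $|y| \geq r$. Thus $\vwe$ is smooth and solenoidal, and it vanishes for $|y| \leq 3\ep$, hence within the distance $\ep$ of $B_{\ep,t}$.

Let $\bfphi$ vanish outside $[0,T] \times K$. If the disc $\{|y| \leq r\}$ misses $K$ at some time, then $\Psi$ is constant on it and zero at its centre, so $\chi\Psi \equiv 0$ at that time. Otherwise the disc lies within the distance $2r$ of $K$. In both cases $\vwe$ is supported within the distance $2r$ of $K$. Hence $\vwe \in X_0$ for small $\ep$, wherever the body is.

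It remains to estimate the derivatives. We have $\partial_t \chi = - \vk' \cdot \Grad \chi$ and
\begin{gather*}
|\Psi| \lesssim |y|, \qquad |\partial_t \Psi| \lesssim |y| + |\vk'|, \qquad
|\Grad \Psi| + |\Grad^2 \Psi| + |\partial_t \Grad \Psi| \lesssim 1, \\
|\chi| + |\Grad \chi| + |y| |\Grad^2 \chi| \lesssim \omega := \mathds{1}_{\{|y| \leq r\}} + \frac{ \mathds{1}_{\{\alpha\ep \leq |y| \leq r\}} }{ |y| \log \alpha } .
\end{gather*}
The product rule gives
\begin{equation}\label{pt}
|\Grad^2 (\chi\Psi)| \lesssim \omega, \qquad
|\partial_t \Grad (\chi\Psi)| \lesssim (1 + |\vk'|)\, \omega, \qquad
|\partial_t (\chi\Psi)| \lesssim (1 + |\vk'|) \mathds{1}_{\{|y| \leq r\}} .
\end{equation}
Since $\omega \lesssim 1/\ep$, the first two bounds imply the second claim in \eqref{w}. Polar coordinates give $\|\omega\|_2 \lesssim r + (\log\alpha)^{-1/2}$, and $\|\Grad^\perp f\|_{W^{-1,2}} \lesssim \|f\|_2$. The first and third bounds therefore yield
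\[
\|\vwe - \bfphi\|_X \lesssim (\log\alpha)^{-1/2} + r \big( 1 + \|\vk'\|_{L^2(0,T)} \big) \to 0 . \qedhere
\]
\end{proof}

\subsection{Asymptotic limit}

\begin{Proposition}\label{P1}
$\Res[\bfphi] = o(1)$ for every $\bfphi \in X$.
\end{Proposition}

\begin{proof}
\underline{\bf Step 1: Smooth fields.}
Let $\bfphi \in X_0$, and let $\vwe$ be given by Lemma \ref{L1}. The products $\theta(t) \vwe$, $\theta \in C^1_c[0,T)$, are admissible in \eqref{mom}. The pressure drops out, the viscous term is given by \eqref{str}, and $\vre = \se$ on the support of $\vwe$. Hence, for a.a.\ $\tau$,
\begin{equation}\label{Rw}
\Res[\vwe](\tau) = \int_0^\tau\!\! \int_{\Omega_{\ep,t}} (\vre - 1) \Big[ \vue \cdot \partial_t \vwe + \vue \otimes \vue : \Grad \vwe \Big] \dx \dt .
\end{equation}
By \eqref{hol}, \eqref{E}, \eqref{rho}, and \eqref{w}, this is $\lesssim \ep^{\kappa - 2} \delta_\ep$, which tends to zero since $\kappa \geq 2$. Moreover $\Res[\bfphi - \vwe] = o(1)$ by \eqref{Rb} and \eqref{w}. Thus $\Res[\bfphi] = o(1)$.

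\medskip\noindent
\underline{\bf Step 2: Density.}
In view of \eqref{Rb}, it suffices to check that $X_0$ is dense in $X$. After reflection and mollification in time, we may assume $\bfphi \in C^1([0,T];V)$. Approximate $\bfphi(0,\cdot)$ in $V$ by a solenoidal field of class $C^\infty_c$. Approximate $\partial_t \bfphi$ in $L^2(0,T;V)$ by finite sums of such fields with smooth time--dependent coefficients. Integration in time produces elements of $X_0$ converging to $\bfphi$ in $X$.
\end{proof}

\section{Proof of the main result}\label{S4}

Let $\vve = \vue - \vu$. Expanding the squares, we have, for a.a.\ $\tau$,
\begin{align*}
\frac12 \intO{ \se |\vve|^2 (\tau,\cdot) } + \mu \int_0^\tau \|\Grad \vve\|_2^2 \dt
&= \Big[ \frac12 \intO{ \se |\vue|^2 (\tau,\cdot) } + \mu \int_0^\tau \|\Grad \vue\|_2^2 \dt \Big] \\
&\quad + \Big[ \frac12 \intO{ \se |\vu|^2 (\tau,\cdot) } + \mu \int_0^\tau \|\Grad \vu\|_2^2 \dt \Big] \\
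&\quad - \Big[ \intO{ \se \vue \cdot \vu (\tau,\cdot) } + 2\mu \int_0^\tau\!\! \intO{ \Grad \vue : \Grad \vu } \dt \Big].
\end{align*}
The first bracket is at most $\frac12 \|\vu_0\|_2^2 + o(1)$ by \eqref{E}. The second equals $\frac12 \|\vu_0\|_2^2 + o(1)$ by \eqref{hol}, \eqref{sig}, and the energy equality for $\vu$. As $\vu \in X$ by \eqref{reg}, Proposition \ref{P1} and \eqref{ini} show that the third equals
\begin{equation}\label{third}
\|\vu_0\|_2^2 + \int_0^\tau\!\! \intO{ \Big[ \vue \cdot \partial_t \vu + \vue \otimes \vue : \Grad \vu + \mu \Grad \vue : \Grad \vu \Big] } \dt + o(1).
\end{equation}
We insert the identity
\[
\vue \otimes \vue : \Grad \vu = \vue \cdot (\vu \cdot \Grad \vu) + \vve \otimes \vve : \Grad \vu + \vve \cdot \Grad \tfrac12 |\vu|^2
\]
and use equation \eqref{NS} multiplied by $\vue$. Since $\Div \vve = \Div \vue$, the integral in \eqref{third} becomes
\[
\int_0^\tau\!\! \intO{ \vve \otimes \vve : \Grad \vu } \dt + \int_0^\tau\!\! \intO{ \big( \Pi - \tfrac12 |\vu|^2 \big) \Div \vue } \dt .
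\]
The last term is $o(1)$ by \eqref{reg} and \eqref{div}. Altogether,
\begin{equation}\label{rel}
\frac12 \intO{ \se |\vve|^2 (\tau,\cdot) } + \mu \int_0^\tau \|\Grad \vve\|_2^2 \dt \leq \int_0^\tau \|\vve\|_4^2 \|\Grad \vu\|_2 \dt + o(1).
\end{equation}

Now $\|\Grad \vu\|_2$ is bounded in time. Ladyzhenskaya's inequality $\|\vv\|_4^2 \lesssim \|\vv\|_2 \|\Grad \vv\|_2$, followed by \eqref{hol}, gives
\[
\|\vve\|_4^2 \|\Grad \vu\|_2 \leq \frac{\mu}{4} \|\Grad \vve\|_2^2 + C \|\vve\|_2^2
\leq \Big( \frac{\mu}{4} + C' \|\se - 1\|_\gamma \Big) \|\Grad \vve\|_2^2 + C \intO{ \se |\vve|^2 } .
\]
By \eqref{sig}, the coefficient in parentheses is at most $\mu/2$ for small $\ep$. We absorb that term into the left--hand side of \eqref{rel} and apply Gronwall's lemma to obtain
\[
\intO{ \se |\vve|^2 (\tau,\cdot) } + \mu \int_0^\tau \|\Grad \vve\|_2^2 \dt = o(1).
\]
The convergence is uniform for a.a.\ $\tau \in (0,T)$, so letting $\tau \to T$ gives \eqref{c2}. Since \eqref{c1} was shown in Section \ref{S2}, the proof of Theorem \ref{T1} is complete. \qed

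\section{Appendix}

The following extension is not needed for the theorem of \cite{FRZ}. It frees the condition on the Mach number from $\gamma$.

\begin{Proposition}
Theorem \ref{T1} remains true if \eqref{kap} is replaced by $m > 1$.
\end{Proposition}

\begin{proof}
Only $\kappa > 0$ was used, except in the estimate of \eqref{Rw}. By \eqref{H},
\[
|\vre - 1| \lesssim H(\vre)^{1/2} + H(\vre)^{1/q}, \qquad q = \min\{2;\gamma\},
\]
and \eqref{E} gives $\|H(\vre)^{1/s}\|_{L^s(\Omega_{\ep,t})} \lesssim \ep^{2m/s}$ for $s \in \{2, q\}$. For either value of $s$ and a small $\eta > 0$, define $\ell \in (2,\infty)$ by $1/s + 1/\ell + \eta = 1$. Then $\|\omega\|_\ell \lesssim \ep^{2/\ell - 1}$, and \eqref{pt} implies
\[
\|\Grad \vwe\|_{L^\infty(0,T;L^\ell)} + \|\partial_t \vwe\|_{L^2(0,T;L^\ell)} \lesssim \ep^{2/\ell - 2}.
\]
Since $\vue$ is bounded in $L^2(0,T;L^{2/\eta})$, H\"older's inequality bounds the contribution of $H(\vre)^{1/s}$ to \eqref{Rw} by a constant times
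\[
\ep^{2m/s + 2/\ell - 2} = \ep^{2(m-1)/s - 2\eta}.
\]
This tends to zero as soon as $\eta < (m-1)/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} A.~Abbatiello and E.~Feireisl. On a class of generalized solutions to equations describing incompressible viscous fluids. {\em Ann. Mat. Pura Appl.} 199 (2020).

\bibitem{B} M.~Bravin. Ad hoc test functions for homogenization of compressible viscous fluid with application to the obstacle problem in dimension two. arXiv:2208.11166.

\bibitem{BFRZ} M.~Bravin, E.~Feireisl, A.~Roy, and A.~Zarnescu. On the impact of clusters of rigid balls on the motion of a viscous fluid. arXiv:2607.16470.

\bibitem{BN1} M.~Bravin and \v{S}.~Ne\v{c}asov\'a. On the vanishing rigid body problem in a viscous compressible fluid. {\em J. Differential Equations} 345 (2023). arXiv:2011.05040.

\bibitem{BN2} M.~Bravin and \v{S}.~Ne\v{c}asov\'a. On the trajectory of a light small rigid body in an incompressible viscous fluid. arXiv:2211.15610.

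\bibitem{ENO} T.~Eiter, \v{S}.~Ne\v{c}asov\'a, and F.~Oschmann. Weak-strong uniqueness and low Mach number limit for a viscous compressible fluid around a rotating body. arXiv:2606.02517.

\bibitem{FRZ} E.~Feireisl, A.~Roy, and A.~Zarnescu. On the motion of a nearly incompressible viscous fluid containing a small rigid body. arXiv:2206.02931.

\bibitem{FRZ2} E.~Feireisl, A.~Roy, and A.~Zarnescu. On the motion of a small rigid body in a viscous compressible fluid. arXiv:2208.07933.

\bibitem{FRZ3} E.~Feireisl, A.~Roy, and A.~Zarnescu. On the motion of a large number of small rigid bodies in a viscous incompressible fluid. {\em J. Math. Pures Appl.} 175 (2023). arXiv:2209.09284.

\bibitem{HI} J.~He and D.~Iftimie. A small solid body with large density in a planar fluid is negligible. {\em J. Dynam. Differential Equations} 31 (2019). arXiv:1811.06344.

\bibitem{ILN} D.~Iftimie, M.~C. Lopes Filho, and H.~J. Nussenzveig Lopes. Two-dimensional incompressible viscous flow around a small obstacle. {\em Math. Ann.} 336 (2006).

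\bibitem{LT} C.~Lacave and T.~Takahashi. Small moving rigid body into a viscous incompressible fluid. {\em Arch. Ration. Mech. Anal.} 223 (2017). arXiv:1506.08964.

\bibitem{S} J.~Serrin. The initial value problem for the Navier--Stokes equations. In {\em Nonlinear Problems}, University of Wisconsin Press, Madison, 1963.

\bibitem{T} R.~Temam. {\em Navier--Stokes Equations: Theory and Numerical Analysis}. AMS Chelsea, Providence, 2001.

\end{thebibliography}

\end{document}
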